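\documentclass{article}
\usepackage[a4paper,total={144mm,237mm},left=33mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{\mathrm{cl}}

\title{A short proof of the non-measurability of some\\
$\omega$-categorical Hrushovski constructions}
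\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marimon proved that certain $\omega$-categorical Hrushovski graphs are not $MS$-measurable, although they are supersimple of finite $SU$-rank and can be chosen to have independent $n$-amalgamation for every $n$. We give an elementary proof of this theorem. Non-measurability follows from a dimension count, the Cauchy--Schwarz inequality and one change in the order of integration, with no use of forking, stability, imaginaries or ergodic theory. An appendix obtains all of the amalgamation properties from a single gluing argument.
\end{abstract}

\section{Introduction}

This paper concerns a family of $\omega$-categorical graphs $\M_f$ built by Hrushovski's predimension method. Marimon \cite{Mar} showed that none of them is $MS$-measurable. Our aim is to deduce this directly from the definition of measurability.

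A structure is \textbf{$MS$-measurable} when its definable sets can be given dimensions and positive measures which vary definably and obey Fubini's theorem. The notion is due to Macpherson and Steinhorn \cite{MS} and is modelled on counting points over finite fields. It implies supersimplicity and finite $SU$-rank, and the survey of Elwes and Macpherson \cite{EM} leads to the following question about the converse.

\begin{question}\label{q}
Must an $\omega$-categorical supersimple structure of finite $SU$-rank be $MS$-measurable?
\end{question}

Evans \cite{EvMeas} gave the first counterexample. He derived an amalgamation property of $MS$-measurable structures from the hypergraph removal lemma, and built a Hrushovski construction in which it fails. Marimon's graphs show that the answer remains negative when independent $n$-amalgamation is assumed for all $n$:

\begin{customthm}{\ref{main}}
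For every $f$ as in Construction \ref{constr}, the graph $\M_f$ is $\omega$-categorical, supersimple of finite $SU$-rank, and not $MS$-measurable. For a suitable such $f$, it also has independent $n$-amalgamation over finite algebraically closed sets for all $n$.
\end{customthm}

We know of two earlier proofs. Both use weak elimination of imaginaries and a comparison of the $MS$-dimension with forking. The proof in \cite{Mar} then uses local stability to establish a case of a probabilistic independence theorem of Hrushovski, and derives seven equations between the measures of small graphs which have no positive solution. The later proof in \cite[Corollary 5.5]{MarIKM} avoids these equations. It relies instead on ergodic decomposition and on a theorem of Jahel and Tsankov \cite{JT} about unitary representations of oligomorphic groups.

Our argument runs as follows. Let $S(a)$ be the set of vertices at distance two from $a$, and let $m$ be its normalised measure. A dimension count gives $m>0$. By Fubini, the measure of $S(a)\cap S(b)$ is $m^2$ on average over $b$. By Cauchy--Schwarz, it is at least $m^2$ when $b$ is at distance more than two from $a$, and strictly greater than $m^2$ when $b$ is at distance two. The remaining $b$ form a null set, so this is a contradiction.

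The graphs are Marimon's, and so is the idea of exploiting the disjointness of $S(a)$ and $S(b)$ for adjacent $a,b$ \cite{MarIKM}. A similar double count occurs in \cite[\S 3]{Mar}. What we add is that \emph{lower bounds} on the intersections suffice, so that no probabilistic independence theorem is needed.

The paper is organised as follows. Section \ref{secmeas} shows that no graph with four simple properties is $MS$-measurable. Section \ref{secH} recalls the construction of $\M_f$, and Section \ref{secproof} checks the four properties. The Appendix deals with amalgamation and supersimplicity. It includes a proof of $n$-amalgamation, for which \cite{Mar} refers to unpublished notes of Hrushovski \cite{Hr}. The proof of Theorem \ref{main} quotes two standard results on Hrushovski constructions, Facts \ref{generic} and \ref{simple}, neither of which involves measures.

We assume familiarity with $\omega$-categoricity and, in the Appendix, with simple theories. Graphs are undirected and loopless. Subgraphs are induced, and we identify them with their vertex sets. The \textbf{girth} of a graph is the least length of a cycle in it ($\infty$ for a forest). We write $[n]=\{1,\dots,n\}$.

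\section{Measurable graphs}\label{secmeas}

In Subsection \ref{basic} we recall what an $MS$-measurable structure is and record a classical inequality. Subsection \ref{spheres} contains the main argument of the paper.

\subsection{Dimension and measure}\label{basic}

\begin{definition}[{\cite[Definition 5.1]{MS}}]\label{MSdef}
A structure $\M$ is \textbf{$MS$-measurable} if each non-empty set $X\subseteq M^n$ definable with parameters can be assigned a pair $h(X)=(\dim X,\mu(X))\in\mathbb{N}\times\mathbb{R}^{>0}$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is finite, then $h(X)=(0,|X|)$.
\item On the non-empty instances $\phi(\overline{x},\overline{a})$ of a given formula, $h$ takes finitely many values, each for a $\emptyset$-definable set of parameters $\overline{a}$.
\item Let $X\to Y$ be a definable surjection, and let $Y_1,\dots,Y_r$ be a definable partition of $Y$ such that $h$ has value $(d_i,m_i)$ on each fibre over $Y_i$. Then $\dim X=\max_i(d_i+\dim Y_i)$, and $\mu(X)$ is the sum of $m_i\mu(Y_i)$ over those $i$ which attain the maximum.
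\end{enumerate}
\end{definition}

By (iii), definable maps do not raise dimension, and the dimension of a finite union is the largest dimension of its members. For definable $X\subseteq M$, put $\nu(X)=\mu(X)/\mu(M)$ if $\dim X=\dim M$, and $\nu(X)=0$ otherwise. Then $\nu$ is a finitely additive probability measure, and by (ii) it is invariant under $\mathrm{Aut}(\M)$. For definable $R\subseteq M^2$ we have
\begin{equation}\label{fubini}
\int \nu\{x:(b,x)\in R\}\,\mathrm{d}\nu(b)=\int \nu\{b:(b,x)\in R\}\,\mathrm{d}\nu(x).
\end{equation}
Indeed, both integrals are finite sums by (ii). By (iii), both equal $\mu(R)/\mu(M)^2$ if $\dim R=2\dim M$, and both vanish otherwise.

The next lemma is the usual second moment bound, known for finite sets as Corr\'adi's lemma (see \cite[Chapter 2]{Jukna}).

\begin{lemma}\label{CS}
Suppose that for every $n$ the definable set $Y\subseteq M$ has definable subsets $X_1,\dots,X_n$ with $\nu(X_i)=m$ and $\nu(X_i\cap X_j)=c$ for $i\neq j$. Then $\nu(Y)\,c\geq m^2$.
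\end{lemma}
\begin{proof}
Cauchy--Schwarz for $\mathbf{1}_Y$ and $\sum_i\mathbf{1}_{X_i}$ gives $(nm)^2\leq\nu(Y)\big(nm+n(n-1)c\big)$. Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\subsection{Spheres of radius two}\label{spheres}

For a vertex $a$ of a graph, $S(a)$ denotes the set of vertices at distance exactly two from $a$, and $N[a]$ consists of $a$ and its neighbours. Two vertices are \textbf{far} if their distance is greater than two.

\begin{prop}\label{criterion}
A graph $\M$ with the following properties is not $MS$-measurable.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item There is no cycle of length $3$ or $5$.
\item $\mathrm{Aut}(\M)$ is transitive on vertices, on ordered pairs at distance two, and on ordered far pairs.
\item Vertices have infinite degree, and there are arbitrarily large finite sets of pairwise far vertices.
\item Every finite set of pairwise non-adjacent vertices is contained in $S(x)$ for some vertex $x$.
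\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\M$ is $MS$-measurable, and put $e=\dim M$. By (G2), the numbers $e'=\dim S(a)$, $m=\nu(S(a))$ and $\nu(N[a])$ do not depend on $a$. Far vertices have disjoint sets $N[a]$, so (G3) gives $\nu(N[a])=0$. In other words, $\dim N[a]<e$.

We first show that $m>0$. The tuples $(a_1,\dots,a_n)$ in which $a_j\in N[a_i]$ for some $i\neq j$ form a set of dimension less than $ne$, so its complement in $M^n$ has dimension $ne$. By (G4), this complement is contained in a projection of
\[\{(x,a_1,\dots,a_n): a_1,\dots,a_n\in S(x)\},\]
a set of dimension $e+ne'$. Thus $ne\leq e+ne'$ for all $n$. Hence $e'=e$, and $m>0$.

By (G2), $\nu(S(a)\cap S(b))$ takes a single value $p$ on pairs at distance two and a single value $q$ on far pairs. Fix $a$, and apply (\ref{fubini}) to $R=\{(b,x):x\in S(a)\cap S(b)\}$. On the left, the vertices $b$ at distance two from $a$ have measure $m$, and those far from $a$ have measure $1-m$. On the right, the integrand is $\nu(S(x))=m$ for $x\in S(a)$, and $0$ elsewhere. Therefore
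\begin{equation}\label{average}
mp+(1-m)q=m^2.
\end{equation}

Lemma \ref{CS}, applied with $Y=M$ to the spheres around pairwise far vertices, gives $q\geq m^2$. Next let $b_1,b_2,\dots$ be distinct neighbours of $a$. By (G1) they are pairwise at distance two. Also, each $S(b_i)$ is disjoint from $S(a)$: a common vertex would give a closed walk of length $5$, and hence a cycle of length $3$ or $5$. So Lemma \ref{CS} with $Y=M\setminus S(a)$ gives $(1-m)p\geq m^2$. Since $m>0$, it follows that $p>m^2$, and then that $mp+(1-m)q>m^2$. This contradicts (\ref{average}).
\end{proof}

\section{Hrushovski graphs}\label{secH}

We now describe the graphs to which Proposition \ref{criterion} will be applied. Subsection \ref{building} gives the construction. Subsection \ref{critsec} gives the lemma with which we recognise their finite subgraphs.

\subsection{Building \texorpdfstring{$\M_f$}{Mf}}\label{building}

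The \textbf{predimension} of a finite graph $A$ is $\delta(A)=2|A|-|E(A)|$. A finite subgraph $A$ of $B$ is \textbf{closed} in $B$, written $A\leq B$, if $\delta(A')>\delta(A)$ for all finite $A'$ with $A\subsetneq A'\subseteq B$. We write $A\leq^*B$ for the same condition with $\geq$ in place of $>$. Counting edges shows that:
\begin{itemize}
\item if $A\leq B$ and $C\subseteq B$, then $A\cap C\leq C$, and likewise for $\leq^*$;
\item if $A\leq B$, then no vertex of $B\setminus A$ has two neighbours in $A$.
\end{itemize}

\begin{construction}\label{constr}
Let $f:\mathbb{R}^{\geq0}\to\mathbb{R}^{\geq0}$ be continuous, strictly increasing and unbounded, with
\[f(0)=0,\quad f(1)=2,\quad f(2)=3,\quad f(3)=4,\quad f(4)=5,\quad f(6)=6,\]
and $f(3r)\leq f(r)+1$ for $r\geq6$. Let $\K_f$ be the class of finite graphs all of whose subgraphs $C$ satisfy $\delta(C)\geq f(|C|)$. Let $\M_f$ be the graph given by Fact \ref{generic} below.
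\end{construction}

This includes all the structures of \cite[Construction 5.1]{Mar}, where $f$ is subject to further conditions that we do not need.

The class $\K_f$ has \textbf{free amalgamation}: if $A\leq B_1,B_2\in\K_f$, then the disjoint union of $B_1$ and $B_2$ over $A$, with no edges added, is in $\K_f$. This is the case $n=2$ of Proposition \ref{glue}, whose proof involves only finite graphs. So Hrushovski's construction applies (see \cite[\S 6.2.1]{Wagner} or \cite{EvPredim}):

\begin{fact}\label{generic}
Suppose that $\K_f$ has free amalgamation. Up to isomorphism, there is a unique countable graph $\M_f$ whose finite subgraphs lie in $\K_f$ and which has the \textbf{extension property}: if $A\leq \M_f$ is finite (possibly empty) and $A\leq B\in\K_f$, then $B$ embeds in $\M_f$ over $A$ with closed image. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\M_f$ is $\omega$-categorical, and isomorphisms between its finite closed subgraphs extend to automorphisms;
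\item each finite $A\subseteq \M_f$ lies in a least finite closed set $\cl(A)$. This set is the algebraic closure of $A$, and it minimises $\delta$ among the finite sets containing $A$.
\end{enumerate}
\end{fact}

For $k\in\mathbb{N}$ put $g(k)=\lfloor f^{-1}(k)\rfloor$. A member of $\K_f$ of predimension at most $k$ has at most $g(k)$ vertices, and the conditions on $f$ give
\begin{equation}\label{gvalues}
g(2)=1,\quad g(4)=3,\quad g(5)=4,\quad g(6)=6,\qquad g(k)\geq3g(k-1)\ \text{ for }k\geq7.
\end{equation}
Members of $\K_f$ have girth at least $6$, because the vertices of a cycle of length $\ell\leq5$ have predimension at most $\ell<f(\ell)$.

\subsection{Critical graphs}\label{critsec}

Call a finite graph $C$ of girth at least $6$ \textbf{critical} if it is not in $\K_f$ but all its proper subgraphs are. In that case $\delta(C)<f(|C|)$. A finite graph of girth at least $6$ lies in $\K_f$ exactly when it has no critical subgraph.

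\begin{lemma}\label{critical}
Every vertex of a critical graph $C$ has degree at least $2$. If some vertex has degree exactly $2$, then $\delta(C)\geq7$.
\end{lemma}
\begin{proof}
Note that $|C|\geq2$, and that $f(r+1)\leq f(r)+1$ for all integers $r\geq1$. If $v$ had degree at most $1$, we would get
\[\delta(C)\geq\delta(C\setminus\{v\})+1\geq f(|C|-1)+1\geq f(|C|).\]
Now suppose that $v$ has degree $2$ and $\delta(C)\leq6$. Then $\delta(C\setminus\{v\})\leq6$, so $|C|\leq g(6)+1=7$. As all degrees are at least $2$, $C$ contains a cycle. This has length $6$ or $7$ and no chord. A vertex outside it would have two neighbours on a $6$-cycle, creating a cycle of length at most $5$. So $C$ is itself a $6$-cycle or a $7$-cycle, and $\delta(C)=|C|\geq f(|C|)$, a contradiction.
\end{proof}

\section{The non-measurability of \texorpdfstring{$\M_f$}{Mf}}\label{secproof}

In this section we verify the hypotheses of Proposition \ref{criterion} and deduce the main theorem.

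\begin{lemma}\label{verify}
The graph $\M_f$ satisfies \textup{(G1)--(G4)}.
\end{lemma}
\begin{proof}
(G1) The finite subgraphs of $\M_f$ lie in $\K_f$, so they have girth at least $6$.

(G2) Single vertices are closed, since $g(2)=1$. If $a,b$ are distinct and non-adjacent, then $\cl(\{a,b\})$ has predimension at most $4$. So it has at most $g(4)=3$ vertices, and a third vertex must be adjacent to both $a$ and $b$. Conversely, it contains every common neighbour of $a$ and $b$. Thus $\cl(\{a,b\})$ is a path from $a$ to $b$ of length two if these are at distance two, and is $\{a,b\}$ if they are far. Now apply Fact \ref{generic}(i).

(G3) By Lemma \ref{critical}, every finite forest lies in $\K_f$, and so has a closed copy in $\M_f$. Taking stars and using (G2), we see that all degrees are infinite. The vertices of a closed copy of an edgeless graph are pairwise far.

(G4) Let $a_1,\dots,a_n$ be distinct and pairwise non-adjacent, with closure $A$. Form $B$ by adding to $A$ new vertices $x,y_1,\dots,y_n$ and the edges $xy_i$ and $y_ia_i$. Adding a set $X$ of new vertices to $A$ raises the predimension by $2$ if $x\in X$, and by $|X|$ otherwise. Hence $A\leq B$, and by the extension property it is enough to show that $B\in\K_f$.

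A cycle of $B$ which is not inside $A$ contains a path $a_iy_ixy_ja_j$ and at least two more edges. So $B$ has girth at least $6$. Suppose that $C\subseteq B$ is critical, and put $k=\delta(C)$. We have $C\not\subseteq A$, and all degrees in $C$ are at least $2$. Therefore $C$ contains $x$ and some $y_i$, and it contains $a_i$ whenever it contains $y_i$. It follows that $|C|\leq3|C\cap A|$ and $\delta(C\cap A)=k-2$. Since $y_i$ has degree $2$, Lemma \ref{critical} gives $k\geq7$. By (\ref{gvalues}), $|C|\leq3g(k-2)\leq g(k)$. So $f(|C|)\leq k$, and $C$ is not critical after all.
\end{proof}

\begin{theorem}\label{main}
For every $f$ as in Construction \ref{constr}, the graph $\M_f$ is $\omega$-categorical, supersimple of finite $SU$-rank, and not $MS$-measurable. For a suitable such $f$, it also has independent $n$-amalgamation over finite algebraically closed sets for all $n$.
\end{theorem}
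\begin{proof}
The graph is $\omega$-categorical by Fact \ref{generic}. It is not $MS$-measurable by Proposition \ref{criterion} and Lemma \ref{verify}. The remaining assertions are Theorem \ref{props} of the Appendix.
\end{proof}

The methods of \cite{MarIKM} give something that ours do not: $S(a)$ is null for every invariant Keisler measure on $\M_f$, whether or not it satisfies (\ref{fubini}). On the other hand, Proposition \ref{criterion} applies to graphs which are not $\omega$-categorical.

\section{Appendix: Amalgamation and supersimplicity}

Hrushovski \cite{Hr} discovered that slow growth of $f$ yields the independence theorem and its higher analogues. For the independence theorem, one bounds the size of an amalgam by covering it with its three faces; see \cite[Theorem 3.6]{EvPredim} and the appendix of \cite{Mar}. In Subsection \ref{gluesec} we carry out this covering argument for all $n$ at once. Subsection \ref{modelsec} translates the result into model theory.

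\subsection{Gluing finite graphs}\label{gluesec}

Fix $n\geq2$. The letters $s,t,u$ denote proper subsets of $[n]$. Let $D$ be a finite graph in which each vertex $v$ has a \textbf{label} $\sigma(v)\subsetneq[n]$. For $C\subseteq D$, put
\[C_s=\{v\in C:\sigma(v)\subseteq s\},\qquad C_{<s}=\{v\in C:\sigma(v)\subsetneq s\},\qquad \Delta_s(C)=\delta(C_s)-\delta(C_{<s}).\]

\begin{definition}
The labelled graph $D$ is an \textbf{$n$-diagram} if:
\begin{enumerate}[label=(D\arabic*)]
\item the labels of adjacent vertices are comparable under inclusion;
\item $D_t\leq D_s\in\K_f$ whenever $t\subseteq s$;
\item $D_{<s}\leq^*D_s$ for all $s$.
\end{enumerate}
\end{definition}

Under (D1) alone, counting each edge at the larger label of its ends gives
\begin{equation}\label{sum}
\delta(C)=\sum_t\Delta_t(C),\qquad\delta(C_s)=\sum_{t\subseteq s}\Delta_t(C).
\end{equation}
Under (D3), every term $\Delta_t(C)$ is non-negative. We shall use the growth condition
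\begin{equation}\label{growth}
g(k)\geq\min(n,2^k)\,g(k-1)\quad\text{for all }k\geq7.\tag{$*_n$}
\end{equation}
By (\ref{gvalues}), it always holds for $n\leq3$.

\begin{prop}\label{glue}
Assume \eqref{growth}, and let $D$ be an $n$-diagram. Then $D_s\leq D$ for all $s$, and $D\in\K_f$.
\end{prop}
\begin{proof}
\emph{Each $D_s$ is closed.} Let $D_s\subsetneq C\subseteq D$, and let $t$ be minimal among the labels in $C\setminus D_s$. Then $C_{<t}=D_{s\cap t}\leq D_t$ and $C_{<t}\neq C_t$, so $\Delta_t(C)>0$. By (\ref{sum}), $\delta(C)\geq\delta(D_s)+\Delta_t(C)>\delta(D_s)$.

\emph{The girth is at least $6$.} Suppose that $Z$ is a cycle of length at most $5$. Among any three of its vertices two are adjacent, so by (D1) it has at most two maximal labels. By (D2) it lies in no single $D_s$. Hence $Z\subseteq D_s\cup D_t$ for some $s,t$, and the disjoint sets $Z\setminus D_s$ and $Z\setminus D_t$ are non-empty. Neither is a single vertex, as that vertex would have two neighbours in a closed set not containing it. By (D1) no edge joins the two sets, so $Z$ needs at least two more vertices to separate them. Thus $|Z|\geq6$, a contradiction.

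\emph{There is no critical subgraph.} Suppose that $C\subseteq D$ is critical, and put $k=\delta(C)$. Each $C_s$ is closed in $C$. It lies in $\K_f$ and so differs from $C$. Hence $\delta(C_s)\leq k-1$ and
\begin{equation}\label{face}
|C_s|\leq g(k-1).
\end{equation}

Suppose that $k\leq6$. Then all degrees in $C$ are at least $3$ by Lemma \ref{critical}. Let $s$ be a maximal label in $C$. By (D1), a vertex of $C$ with label $s$ has all its $C$-neighbours in $C_s$, which has at most $g(5)=4$ vertices and no triangle. So $C_s$ is a star with three leaves, and only its centre has label $s$. This gives $\Delta_s(C)=2-3<0$, which is impossible.

So $k\geq7$. Call $t$ \emph{active} if $\Delta_t(C)>0$. By (\ref{sum}), at most $k$ sets are active. Given $s$, let $u$ be the union of its active subsets. Then $\delta(C_u)=\delta(C_s)$ by (\ref{sum}), while $C_u\leq C_s$, so $C_u=C_s$. Consequently there are at most $2^k$ distinct sets $C_s$. They cover $C$, as do the $n$ sets $C_s$ with $|s|=n-1$. By (\ref{face}) and \eqref{growth},
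\[|C|\leq\min(n,2^k)\,g(k-1)\leq g(k),\]
contradicting criticality.
\end{proof}

A free amalgam of $B_1,B_2\in\K_f$ over $A\leq B_1,B_2$ is a $2$-diagram, with label $\emptyset$ on $A$ and label $\{i\}$ on $B_i\setminus A$. So $\K_f$ has free amalgamation, as claimed in Section \ref{secH}.

\subsection{Independent amalgamation in \texorpdfstring{$\M_f$}{Mf}}\label{modelsec}

For finite subsets of $\M_f$, put $d(A)=\delta(\cl(A))$ and $d(A/C)=d(A\cup C)-d(C)$. Finitely many finite sets $A_i$ are \textbf{$d$-independent} over $C$ if $d(\bigcup_iA_i/C)=\sum_id(A_i/C)$.

\begin{definition}\label{problem}
An \textbf{$n$-amalgamation problem} consists of finite closed sets $A_s\subseteq \M_f$ for $s\subsetneq[n]$, with a commuting system of elementary maps $A_t\to A_s$ for $t\subseteq s$. Identifying each $A_t$ with its image in $A_s$, we require for non-empty $s$ that the sets $A_{\{i\}}$, $i\in s$, be $d$-independent over $A_\emptyset$, and that their union have closure $A_s$. A \textbf{solution} extends the system by a set $A_{[n]}$ subject to the same requirements.
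\end{definition}

For $n=3$, solving such problems amounts to the independence theorem for $d$-independence over finite closed sets. The other axioms in the Kim--Pillay characterisation of simplicity \cite{KP} hold whenever $\K_f$ has free amalgamation. This gives the following standard criterion (see \cite[\S 2]{EvPredim} or \cite[\S 6.2]{Kim}).

\begin{fact}\label{simple}
If every $3$-amalgamation problem in $\M_f$ has a solution, then $\M_f$ is supersimple, and $d$-independence coincides with non-forking independence.
\end{fact}

Once the two notions of independence agree, the solvability of all $n$-amalgamation problems is precisely \textbf{independent $n$-amalgamation over finite algebraically closed sets}.

\begin{prop}\label{namalg}
If \eqref{growth} holds, then every $n$-amalgamation problem in $\M_f$ has a solution.
\end{prop}
\begin{proof}
Given a problem $(A_s)$, put $w_i=\delta(A_{\{i\}})-\delta(A_\emptyset)$. Independence says that
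\begin{equation}\label{modular}
\delta(A_s)=\delta(A_\emptyset)+\sum_{i\in s}w_i.
\end{equation}
Let $t,u\subseteq s$ and work inside $A_s$. Since $A_{t\cup u}=\cl(A_t\cup A_u)$ and $A_{t\cap u}$ is closed,
\[\delta(A_{t\cup u})\leq\delta(A_t\cup A_u)\leq\delta(A_t)+\delta(A_u)-\delta(A_t\cap A_u)\leq\delta(A_t)+\delta(A_u)-\delta(A_{t\cap u}).\]
By (\ref{modular}), equality holds throughout. The last equality gives $A_t\cap A_u=A_{t\cap u}$. The middle one shows that no edge joins $A_t\setminus A_u$ to $A_u\setminus A_t$.

We may therefore label each vertex of $A_s$ by the least $t$ for which it lies in $A_t$, and the maps of the system preserve labels. Let $D$ be the disjoint union, over all $s$, of the sets of vertices of $A_s$ with label $s$. The maps identify $A_s$ with $D_s$, and we give $D$ the edges of all the $A_s$. These agree on the overlaps $D_s\cap D_t=D_{s\cap t}$, so $A_s\cong D_s$ as graphs. Thus (D2) holds, and the previous paragraph gives (D1).

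Comparing (\ref{sum}) with (\ref{modular}), we find by induction on $|s|$ that
\[\Delta_\emptyset(D)=\delta(A_\emptyset),\qquad\Delta_{\{i\}}(D)=w_i,\qquad\Delta_s(D)=0\ \text{ for }|s|\geq2.\]
So for $|s|\geq2$ the set $D_{<s}$, viewed inside $A_s$, has the same predimension as its closure $A_s$. Then $D_{<s}\leq^*D_s$ by Fact \ref{generic}(ii). For $|s|\leq1$ the same follows from (D2). Hence $D$ is an $n$-diagram.

By Proposition \ref{glue} and the extension property, we may take $D$ to be a closed subgraph of $\M_f$. Each $D_s$ is closed in $D$, and so in $\M_f$. The isomorphisms $A_s\to D_s$ are therefore elementary, by Fact \ref{generic}(i). Each $D_s$ lies in the closure of $\bigcup_iD_{\{i\}}$, so this closure is $D$. Finally, (\ref{sum}) gives $\delta(D)=\delta(A_\emptyset)+\sum_{i\in[n]}w_i$, which says that the $D_{\{i\}}$ are $d$-independent over $D_\emptyset$. Thus $A_{[n]}=D$ is a solution.
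\end{proof}

\begin{theorem}\label{props}
For every $f$ as in Construction \ref{constr}, $\M_f$ is supersimple of finite $SU$-rank. We may take $f(r)=6+\log_4\log_6r$ for $r\geq6$, and then $\M_f$ has independent $n$-amalgamation over finite algebraically closed sets for all $n$.
\end{theorem}
\begin{proof}
Since $(*_3)$ always holds, Proposition \ref{namalg} and Fact \ref{simple} show that $\M_f$ is supersimple and that forking is $d$-dependence. A vertex $a$ has $d(a)=2$, and each forking extension of $\mathrm{tp}(a/C)$ lowers the non-negative integer $d(a/C)$. So the $SU$-rank is at most $2$.

The given function has $f(6)=6$ and $f(3r)\leq f(r^4)=f(r)+1$ for $r\geq6$, so it is allowed by Construction \ref{constr}. For it, $g(k)=6^{4^{k-6}}$ when $k\geq6$. Hence $g(k)/g(k-1)=216^{4^{k-7}}\geq2^k$ for $k\geq7$. So \eqref{growth} holds for every $n$, and Proposition \ref{namalg} applies.
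\end{proof}

\begin{remark}
For $r\geq6$, the derivative of this function is decreasing and less than $1/r$, so the example belongs to the family considered in \cite{Mar}. Also, allowing the sets $A_{\{i\}}$ in Definition \ref{problem} to be infinite changes nothing. Finite closed subsets of them containing $A_\emptyset$ generate problems of the kind solved above, and compactness then solves the whole problem.
\end{remark}

\end{document}
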